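\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bfa}{\mathbf a}
\newcommand{\cL}{\mathcal L}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title[A direct construction of ancient mean curvature flows]
{A direct construction of ancient mean curvature flows with finite total curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Choi, Huang and Lee: an embedded minimal hypersurface in $\R^{n+1}$ with finite total curvature and Morse index $I$ is the backward limit, at an exponential rate in space and time, of an $I$-family of ancient mean curvature flows. These flows have finite total curvature and finite mass drop, and there are mean convex ones on both sides of the hypersurface. The proof rests on one linear estimate, and uses neither an exhaustion by compact domains nor heat kernel bounds.
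\end{abstract}

\maketitle

\section{Introduction}

Embedded hypersurfaces $M_t\subset\R^{n+1}$ form a \textit{mean curvature flow} when they have parametrizations $F$ whose normal velocity is the mean curvature vector:
\begin{equation}\label{eq:mcf}
(\partial_tF)^\perp=\vec H .
\end{equation}
The flow is \textit{ancient} if it is defined for all sufficiently negative times. We call it \textit{mean convex} if $\vec H$ vanishes nowhere.

Unstable stationary solutions are a natural source of ancient flows. Choi--Mantoulidis \cite{ChoiM} attached an $I$-parameter family of them to each closed minimal submanifold of Morse index $I$. See \cite{CCMS} for rescaled flows coming out of asymptotically conical shrinkers.

\bigskip

For noncompact minimal hypersurfaces $\Si\subset\R^{n+1}$, mean convex ancient flows were found by Mramor--Payne \cite{MP}. When $\Si$ has finite total curvature, Han \cite{H} obtained an $I$-parameter family with polynomial decay in space, using bounds for the heat kernel of the Jacobi operator $\cL=\Delta+|A|^2$. Choi--Huang--Lee \cite{CHL} obtained exponential decay, with an error estimate strong enough to detect mean convexity. They solve Dirichlet problems on large balls, compare the Dirichlet eigenfunctions with the first eigenfunction of $\Si$, prove a gradient estimate for the latter, follow the decay through the iterates of their contraction, and pass to a limit. Recently, Huang \cite{Hu} characterized these flows by an integrability condition when the ends of $\Si$ are uniformly separated.

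In this paper we prove the two main theorems of \cite{CHL} directly on $\Si$. As usual, hypersurfaces are connected. We write $\lambda_1$ for the lowest eigenvalue of $-\cL$, and $\phi>0$ for its eigenfunction.

\begin{theorem}\label{thm:main}
Suppose that $\Si\subset\R^{n+1}$, $n\ge2$, is a complete embedded two-sided minimal hypersurface with finite total curvature and Morse index $I\ge1$. Then there are $\e,c,C>0$ and pairwise distinct ancient mean curvature flows $\{M^{\bfa}_t\}_{t\le0}$, depending continuously on $\bfa\in B_\e(0)\subset\R^I$, with the following properties. Each $M^{\bfa}_t$ is the normal graph over all of $\Si$ of a function $u(\cdot,t)$, which decays exponentially as $|x|^2-t\to\infty$ in the sense that
\begin{equation}\label{eq:decay}
\|u\|_{C^{2,\alpha}(B_1(x)\times(t-1,t])}\le C|\bfa|\,e^{-c(|x|-t)} .
\end{equation}
The total curvature and the mass drop are finite:
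\begin{equation}\label{eq:finite}
\sup_{t\le0}\int_{M_t^{\bfa}}|A|^n\le C,\qquad
\int_{-\infty}^0\int_{M_t^{\bfa}}|\vec H|^2\,dt\le C|\bfa|^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:mean}
Let $\Si$ be as above, and let $U\subset\R^{n+1}$ be an open set with boundary $\Si$. For all small $a\neq0$ of a suitable sign, the flow with parameter $\bfa=(a,0,\dots,0)$ is mean convex and lies in $U$. Moreover,
\begin{equation}\label{eq:sharp}
\|u-ae^{-\lambda_1t}\phi\|_{C^{2,\alpha}(B_1(x)\times(t-1,t])}\le Ca^2e^{-2\lambda_1t}\phi(x).
\end{equation}
\end{theorem}

Both results follow from Theorems \ref{thm:exist}, \ref{thm:decay} and \ref{thm:speed}, which also recover the detailed versions \cite[Theorems 4.4, 5.1 and 5.3]{CHL}.

The main point is that spatial decay can be settled once, for the linear equation $(\partial_t-\cL)w=f$. Suppose that $\psi>0$ satisfies $\Delta\psi\le\mu\psi$, and let $\delta>\mu>0$. Because $|A|\to0$ at infinity, $\omega=e^{\delta t}\psi$ is a strict supersolution outside a compact set. On that compact set, an $L^2$ bound controls $w$. Hence, in local H\"older norms,
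\begin{equation}\label{eq:idea}
f=O(\omega)\quad\text{and}\quad\|w(\cdot,t)\|_{L^2}=O(e^{\delta t})
\qquad\Longrightarrow\qquad w=O(\omega).
\end{equation}
With $f=0$, this gives all the decay of eigenfunctions that we need. Together with the spectral theorem, it gives a right inverse $G$ of $\partial_t-\cL$ that preserves the weight $\omega$. If $E(u)$ is the nonlinear part of the graphical equation, then $u\mapsto u-GE(u)$ is a small perturbation of the identity which turns mean curvature flows into solutions of the linear equation. Its inverse produces the flows with their decay already built in.

\bigskip

Several ingredients come from earlier work. The formula for $G$ and the fixed point argument are the Lyapunov--Perron method (see \cite[Chapter 9]{Lu}), used for this problem in \cite{ChoiM,H,CHL}. An $L^2$ bound is combined with interior estimates and a barrier in \cite[Section 6]{CCMS}, for polynomial weights on shrinkers. Powers of $\phi$ serve as barriers in \cite{CHL}, and the classical barrier $e^{-\kappa|x|}$ is applied to eigenfunctions in \cite{H}. We add the unstable modes in order of their rates, as in \cite{CS,CHL}. Our contribution is to derive the whole result from \eqref{eq:idea}.

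\bigskip

Section \ref{sec:prel} collects the standard facts that we use. Section \ref{sec:eigen} proves \eqref{eq:idea} and applies it to the eigenfunctions. The ancient solutions are constructed in Section \ref{sec:exist}, and their geometric properties are read off in Section \ref{sec:asymp}.

\section{Preliminaries}\label{sec:prel}

From now on $\Si$ is as in Theorem \ref{thm:main}, with metric $g$, unit normal $\nu$ and second fundamental form $A=(h_{ij})$. We put $\rho(x)=\sqrt{1+|x|^2}$. Since $\Si$ is minimal,
\begin{equation}\label{eq:rho}
\Delta|x|^2=2n,\qquad |\nabla\rho|\le1,\qquad \rho\,\Delta\rho=n-|\nabla\rho|^2>0 .
\end{equation}

\subsection{Minimal hypersurfaces of finite total curvature}

The hypothesis $\int_\Si|A|^n<\infty$ has the following classical consequences.

\begin{proposition}[\cite{F,S,T}]\label{prop:ends}
The index $I$ is finite. Outside a compact subset, $\Si$ is a disjoint union of finitely many ends. Each end is the graph of a function $f_i$ over the exterior of a ball in a hyperplane, and $|Df_i|+|D^2f_i|\to0$ at infinity.
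\end{proposition}

Thus $\Si$ is properly embedded, $|A|\to0$ at infinity, and $e^{-c|x|}$ is integrable on $\Si$ for every $c>0$. By interior estimates for the minimal surface equation, $\Si$ has bounded geometry: its injectivity radius is positive and every $|\nabla^kA|$ is bounded.

As $\Si$ is complete and $|A|$ is bounded, $\cL$ is self-adjoint on $\{w\in L^2(\Si):\Delta w\in L^2(\Si)\}$, with core $C_c^\infty(\Si)$ \cite{St}. By the min-max principle, the spectrum of $-\cL$ in $(-\infty,0)$ consists of $I$ eigenvalues $\lambda_1<\lambda_2\le\dots\le\lambda_I$; see also \cite{F,Li}. We fix orthonormal eigenfunctions $\phi_1=\phi>0,\phi_2,\dots,\phi_I$ and set
\begin{equation}
v_j=e^{-\lambda_jt}\phi_j,\qquad \gamma_j=\lambda_j/\lambda_1\in(0,1].
\end{equation}
Then $(\partial_t-\cL)v_j=0$.

The next lemma plays no role in the construction. It serves only to check that the graphs are embedded, distinct, and on the correct side of $\Si$. Compare \cite[Lemma 3.6]{Hu}, where the ends are assumed to be uniformly separated.

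\begin{lemma}\label{lem:tube}
There are $c_0,m>0$ such that $(x,s)\mapsto x+s\nu(x)$ is a diffeomorphism from $\{|s|<c_0\rho(x)^{-m}\}\subset\Si\times\R$ onto a neighborhood of $\Si$.
\end{lemma}

\begin{proof}
The blow-down of each end is a hyperplane. Two different hyperplanes cross transversally away from the origin, whereas the ends are disjoint. So we may take all the $f_i$ to be defined on one set $\{|y|>R\}\subset\R^n$. For $i\ne j$, the function $|f_i-f_j|$ is a positive solution of a uniformly elliptic equation $D_p(b^{pq}D_q\,\cdot\,)=0$. The scale-invariant Harnack inequality \cite[Theorem 8.20]{GT}, iterated over dyadic annuli, gives $|f_i-f_j|\ge c|y|^{-m}$ for $|y|\ge2R$ and some $c,m>0$.

Since the rest of $\Si$ is compact and embedded, we can decrease $c$ so that, for every $x\in\Si$, the points $x'\in\Si$ with $|x'-x|<c\rho(x)^{-m}$ lie on one graph over a ball, with uniformly bounded Hessian. Therefore
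\[
|\inn{x'-x}{\nu(x)}|\le C\rho(x)^m|x'-x|^2\qquad\text{for all }x,x'\in\Si,
\]
by Taylor's theorem for such $x'$ and trivially for the others. We conclude as in Federer's criterion for positive reach \cite{Fe}. If $x+s\nu(x)=x'+s'\nu(x')$, then
\[
|x'-x|^2=s\inn{x'-x}{\nu(x)}+s'\inn{x-x'}{\nu(x')}\le2Cc_0|x'-x|^2 .
\]
So the map is injective if $2Cc_0<1$. It is a local diffeomorphism if $c_0\sup|A|<1$.
\end{proof}

\subsection{The flow as a normal graph}

Let $F=x+u\nu$, with $|u|+|\nabla u|$ small. We compute in an orthonormal frame $e_i$ of $\Si$, with $\nabla_i\nu=h_{ik}e_k$. The graph has metric $\hat g=(1+uA)^2+\nabla u\otimes\nabla u$ and normal vector $N=\nu-(1+uA)^{-1}\nabla u$, and
\begin{equation}\label{eq:hess}
\nabla^2_{ij}F=(\nabla^2_{ij}u-h_{ij}-uh_{ik}h_{kj})\,\nu
+(h_{jk}\nabla_iu+h_{ik}\nabla_ju+u\nabla_jh_{ik})\,e_k .
\end{equation}
Since $\inn{\nu}{N}=1$, equation \eqref{eq:mcf} becomes $\partial_tu=\hat g^{ij}\inn{\nabla^2_{ij}F}{N}$. Along a solution,
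\begin{equation}\label{eq:H}
\vec H=|N|^{-2}(\partial_tu)\,N,\qquad |N|\ge1 .
\end{equation}
Up to terms quadratic in $q=(u,\nabla u,\nabla^2u)$, we have $\hat g^{ij}=\delta_{ij}-2uh_{ij}$ and $\inn{\nabla^2_{ij}F}{N}=\nabla^2_{ij}u-h_{ij}-uh_{ik}h_{kj}$. As $h_{ii}=0$, the equation takes the form
\begin{equation}\label{eq:graph}
(\partial_t-\cL)u=E(u),\qquad E(u)=\mathcal E(A,\nabla A,q),
\end{equation}
where $\mathcal E$ is smooth for small $q$, and both $\mathcal E$ and $D_q\mathcal E$ vanish at $q=0$. The equation is quasilinear and parabolic, so small $C^{2,\alpha}$ solutions are smooth.

\subsection{Notations and local estimates}

Fix $\alpha\in(0,1)$. Let $\R_-=(-\infty,0]$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t]$, where $B_r(x)$ is the intrinsic ball. For $k=0,2$, we regard the parabolic H\"older norm
\[
|u|_{k,\alpha}(x,t)=\|u\|_{C^{k,\alpha}(Q_1(x,t))}
\]
as a function on $\Si\times\R_-$. Here the $C^{2,\alpha}$ norm is the sum of the $C^{0,\alpha}$ norms of $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$. A positive continuous function $\omega$ on $\Si\times\R_-$ defines Banach spaces $X_\omega$ and $Y_\omega$, with norms
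\[
\|u\|_{X_\omega}=\sup\,\omega^{-1}|u|_{2,\alpha},\qquad
\|f\|_{Y_\omega}=\sup\,\omega^{-1}|f|_{0,\alpha}.
\]
Constants $C,c>0$ may depend on $\Si$, $\alpha$ and the weights, but never on $(x,t)$ or $\bfa$.

We need three local estimates, which are uniform on $\Si$ by bounded geometry. The first is the Harnack inequality \cite[Theorem 8.20]{GT} for the positive solution $\phi$ of $\cL\phi+\lambda_1\phi=0$:
\begin{equation}\label{eq:harnack}
\sup_{B_2(x)}\phi\le C\phi(x).
\end{equation}
The second is interior parabolic regularity \cite[Chapters III and IV]{LSU}: if $(\partial_t-\cL)w=f$ in the sense of distributions, then
\begin{equation}\label{eq:schauder}
|w|_{2,\alpha}(x,t)\le C\big(\|w\|_{L^2(Q_2(x,t))}+\|f\|_{C^{0,\alpha}(Q_2(x,t))}\big).
\end{equation}
The third says that, wherever $|u|_{2,\alpha}$ and $|u'|_{2,\alpha}$ are below a fixed small constant,
\begin{equation}\label{eq:E}
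|E(u)-E(u')|_{0,\alpha}\le C\big(|u|_{2,\alpha}+|u'|_{2,\alpha}\big)\,|u-u'|_{2,\alpha}.
\end{equation}
Indeed, $D_q\mathcal E$ vanishes at $q=0$, so there is a bilinear form $\mathcal B$, smooth in its arguments, with
\[
E(u)-E(u')=\int_0^1\mathcal B(A,\nabla A,q_s)[q_s,\,q-q']\,ds,\qquad q_s=sq+(1-s)q'.
\]
The coefficient $\mathcal B(A,\nabla A,q_s)$ is bounded in $C^{0,\alpha}$, and $C^{0,\alpha}$ is an algebra.

\section{A weighted estimate and the eigenfunctions of $\cL$}\label{sec:eigen}

\subsection{From $L^2$ bounds to pointwise decay}

\begin{definition}
A weight $\omega=e^{\delta t}\psi(x)$ is called admissible if $\psi$ is smooth, positive, bounded and square integrable, and if there are constants $C$ and $0<\mu<\delta$ such that
\[
\sup_{B_2(x)}\psi\le C\psi(x)\quad\text{and}\quad\Delta\psi\le\mu\psi\qquad\text{on }\Si .
\]
\end{definition}

\begin{theorem}\label{thm:key}
Let $\omega=e^{\delta t}\psi$ be admissible. If $w\in C(\R_-;L^2(\Si))$ is a distributional solution of $(\partial_t-\cL)w=f$, then
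\begin{equation}\label{eq:key}
\|w\|_{X_\omega}\le C\Big(\|f\|_{Y_\omega}+\sup_{t\le0}e^{-\delta t}\|w(\cdot,t)\|_{L^2(\Si)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the quantity in parentheses is at most $1$. Then $\|f\|_{C^{0,\alpha}(Q_2(x,t))}\le C\omega(x,t)$. By \eqref{eq:schauder}, $w$ is a classical solution and $|w|\le C_0e^{\delta t}$.

Put $\theta=(\delta-\mu)/2$, and choose a compact set $K\subset\Si$ outside which $|A|^2\le\theta$. Fix $\Lambda\ge1/\theta$ with $\Lambda\psi\ge C_0$ on $K$, and consider the bounded function
\[
z=e^{-\delta t}w-\Lambda\psi .
\]
At a point where $z>0$ we have $x\notin K$ and $w>0$. So at such a point
\begin{equation}\label{eq:sub}
\begin{aligned}
(\partial_t-\Delta)z&=(|A|^2-\delta)e^{-\delta t}w+e^{-\delta t}f+\Lambda\Delta\psi\\
&\le-(\mu+\theta)(z+\Lambda\psi)+\psi+\Lambda\mu\psi\le-\theta z .
\end{aligned}
\end{equation}
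Let $\eta>0$. Since $\Si$ is proper, $z-\eta(|x|^2-t)$ attains its maximum on $\Si\times\R_-$. At the maximum point, $\partial_tz\ge-\eta$, and $\Delta z\le2n\eta$ by \eqref{eq:rho}. Hence \eqref{eq:sub} forces $z\le(2n+1)\eta/\theta$ there, and consequently
\[
z\le\eta(|x|^2-t)+(2n+1)\eta/\theta\qquad\text{on }\Si\times\R_- .
\]
Letting $\eta\to0$ gives $w\le\Lambda\omega$. The same argument applies to $-w$, so $|w|\le\Lambda\omega$. A second use of \eqref{eq:schauder} yields $|w|_{2,\alpha}\le C\omega$.
\end{proof}

\subsection{Decay of the eigenfunctions}

\begin{lemma}\label{lem:eigen}
The following hold.
\begin{enumerate}[\rm(i)]
\item If $0<\kappa<\sqrt{-\lambda_1}$, then $\phi\le C_\kappa e^{-\kappa|x|}$.
\item If $0<\gamma\le1$ and $\delta>-\gamma\lambda_1$, then $e^{\delta t}\phi^\gamma$ is admissible.
\item If $0<\gamma<\gamma_j$, then $|v_j|_{2,\alpha}\le C_\gamma e^{-\lambda_jt}\phi^\gamma$.
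\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $\Delta e^{-\kappa\rho}\le\kappa^2e^{-\kappa\rho}$, and the weight $e^{-\lambda_1t}e^{-\kappa\rho}$ is admissible. Theorem \ref{thm:key} with $w=v_1$ and $f=0$ gives (i).

In particular, $\phi^\gamma$ is bounded and square integrable. By the concavity of $s\mapsto s^\gamma$,
\[
\Delta\phi^\gamma\le\gamma\phi^{\gamma-1}\Delta\phi=-\gamma(\lambda_1+|A|^2)\phi^\gamma\le-\gamma\lambda_1\phi^\gamma .
\]
Together with \eqref{eq:harnack}, this proves (ii).

If $\gamma<\gamma_j$, then $-\lambda_j>-\gamma\lambda_1$, so $e^{-\lambda_jt}\phi^\gamma$ is admissible. Theorem \ref{thm:key} with $w=v_j$ and $f=0$ gives (iii).
\end{proof}

\section{Existence of ancient solutions}\label{sec:exist}

\subsection{Reduction to the linear equation}

Throughout this subsection, $\omega=e^{\delta t}\psi$ is admissible and $\delta\notin\{-\lambda_1,\dots,-\lambda_I\}$. Let $P$ be the orthogonal projection of $L^2(\Si)$ onto the span of those $\phi_j$ with $-\lambda_j>\delta$.

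\begin{lemma}\label{lem:G}
For each $f\in Y_\omega$ there is exactly one $w=Gf\in X_\omega$ with
\[
(\partial_t-\cL)w=f,\qquad Pw(\cdot,0)=0 .
\]
The linear map $G:Y_\omega\to X_\omega$ is bounded.
\end{lemma}

\begin{proof}
Let $\sigma>0$ be the distance from $\delta$ to the spectrum of $\cL$. By the spectral theorem, the operators $e^{\tau\cL}(1-P)$ for $\tau\ge0$ and $e^{\tau\cL}P$ for $\tau\le0$ have norm at most $e^{\delta\tau-\sigma|\tau|}$ on $L^2(\Si)$. Since $\psi\in L^2(\Si)$, the map $s\mapsto f(s)$ is continuous into $L^2(\Si)$, and $\|f(s)\|_{L^2}\le Ce^{\delta s}\|f\|_{Y_\omega}$. Hence Duhamel's formula
\[
w(t)=\int_{-\infty}^te^{(t-s)\cL}(1-P)f(s)\,ds-\int_t^0e^{(t-s)\cL}Pf(s)\,ds
\]
defines a distributional solution $w\in C(\R_-;L^2(\Si))$, with $Pw(0)=0$ and
\[
\|w(t)\|_{L^2}\le Ce^{\delta t}\|f\|_{Y_\omega}\int_\R e^{-\sigma|\tau|}\,d\tau .
\]
Theorem \ref{thm:key} now gives $\|w\|_{X_\omega}\le C\|f\|_{Y_\omega}$.

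For uniqueness, let $w\in X_\omega$ be a solution with $f=0$. Then $w$ is $C^1$ into $L^2(\Si)$ and takes values in the domain of $\cL$, so $w(t)=e^{(t-s)\cL}w(s)$ for $s\le t$. Thus $Pw(0)=0$ implies $Pw\equiv0$, and $\|w(t)\|_{L^2}\le Ce^{\delta t-\sigma(t-s)}\to0$ as $s\to-\infty$.
\end{proof}

Since $E$ is quadratic, it maps small elements of $X_{\sqrt\omega}$ into $Y_\omega$. For such $u$ we define
\[
\Phi(u)=u-GE(u).
\]

\begin{proposition}\label{prop:Phi}
Let $\|\cdot\|$ be the norm of $X_{\sqrt\omega}$. There is $r>0$ such that the following hold for $u,u'$ in the ball $\mathcal U=\{\|u\|\le2r\}$.
\begin{enumerate}[\rm(i)]
\item $\|GE(u)-GE(u')\|_{X_\omega}\le C(\|u\|+\|u'\|)\|u-u'\|$.
\item $\frac12\|u-u'\|\le\|\Phi(u)-\Phi(u')\|\le\frac32\|u-u'\|$, and $\Phi(\mathcal U)\supset\{\|v\|\le r\}$.
\item $u$ solves \eqref{eq:graph} if and only if $(\partial_t-\cL)\Phi(u)=0$.
\end{enumerate}
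\end{proposition}

\begin{proof}
The weight is bounded, so \eqref{eq:E} applies everywhere when $r$ is small. With Lemma \ref{lem:G} it gives (i). As $\omega\le C\sqrt\omega$, it follows that $GE$ is $\frac12$-Lipschitz on $\mathcal U$ for the norm $\|\cdot\|$, once $r$ is small. This proves the inequalities in (ii). If $\|v\|\le r$, then $u\mapsto v+GE(u)$ is a contraction of $\mathcal U$ into itself, and its fixed point satisfies $\Phi(u)=v$. Finally, $(\partial_t-\cL)\Phi(u)=(\partial_t-\cL)u-E(u)$, which is (iii).
\end{proof}

\subsection{Ancient solutions on $\Si$}

Choose numbers $-2\lambda_1=\delta_1\ge\delta_2\ge\dots\ge\delta_I$ with
\[
-\lambda_k<\delta_k\le-2\lambda_k,\qquad \delta_k\notin\{-\lambda_1,\dots,-\lambda_I\}.
\]
For instance, take $\delta_k=-\beta\lambda_k$ for $k\ge2$, with $\beta>1$ close to $1$. By Lemma \ref{lem:eigen}, the weights
\[
\omega_k=e^{\delta_kt}\phi^{\gamma_k}
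\]
are admissible, and $v_k\in X_{\sqrt{\omega_k}}$. Let $P_k$, $G_k$, $\Phi_k$ and $\|\cdot\|_k$ be the objects of the previous subsection for $\omega=\omega_k$. Since $\omega_{k-1}\le C\omega_k$, we have $\|\cdot\|_k\le C\|\cdot\|_{k-1}$.

For Theorem \ref{thm:main} alone, one could simply take $u=\Phi_I^{-1}(\sum_ka_kv_k)$. We add the modes one at a time instead, so that each keeps its own rate of decay.

\begin{theorem}\label{thm:exist}
There are $\e,C>0$ such that for every $\bfa\in B_\e(0)\subset\R^I$ there are unique solutions $u_0=0,u_1,\dots,u_I$ of \eqref{eq:graph} on $\Si\times\R_-$ for which the errors $w_k=u_k-u_{k-1}-a_kv_k$ satisfy
\begin{equation}\label{eq:wk}
|w_k|_{2,\alpha}\le C|\bfa||a_k|\,e^{\delta_kt}\phi^{\gamma_k},\qquad P_kw_k(\cdot,0)=0 .
\end{equation}
Each $u_k\in X_{\sqrt{\omega_k}}$ is a Lipschitz function of $\bfa$, and
\begin{equation}\label{eq:limit}
\lim_{t\to-\infty}e^{\lambda_kt}\big(u_k(\cdot,t),\phi_k\big)_{L^2}=a_k .
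\end{equation}
The map $\bfa\mapsto u_I$ is injective.
\end{theorem}

\begin{proof}
Starting from $u_0=0$, define $u_k$ by
\begin{equation}\label{eq:rec}
\Phi_k(u_k)=\Phi_k(u_{k-1})+a_kv_k .
\end{equation}
We have $\Phi_k(0)=0$. So Proposition \ref{prop:Phi}(ii) shows, for $k=1,\dots,I$ in turn, that $u_k$ is well defined for small $\bfa$, is Lipschitz in $\bfa$, and satisfies
\[
\|u_k\|_k\le C|\bfa|,\qquad\|u_k-u_{k-1}\|_k\le C|a_k| .
\]
By part (iii) of that proposition, $u_k$ solves \eqref{eq:graph} because $u_{k-1}$ does. Equation \eqref{eq:rec} says that $w_k=G_kE(u_k)-G_kE(u_{k-1})$, so part (i) and Lemma \ref{lem:G} give \eqref{eq:wk}. Conversely, solutions obeying \eqref{eq:wk} have $\|u_k\|_k\le C|\bfa|$, and they satisfy \eqref{eq:rec} by the uniqueness in Lemma \ref{lem:G}. Hence they are unique.

Next, $u_k=\sum_{j\le k}(a_jv_j+w_j)$, and $\|w_j(\cdot,t)\|_{L^2}\le Ce^{\delta_kt}$ for $j\le k$. Since $\delta_k>-\lambda_k$ and the $\phi_j$ are orthonormal, \eqref{eq:limit} follows. Thus $u_k$ determines $a_k$, and then it determines $u_{k-1}$ by \eqref{eq:rec}. Descending from $k=I$, we see that $u_I$ determines $\bfa$.
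\end{proof}

\section{Space-time decay, finite mass drop, and mean convexity}\label{sec:asymp}

Let $u=u_I$, and let $M_t^{\bfa}$ be the normal graph of $u(\cdot,t)$. We decrease $\e$ when necessary.

\subsection{Decay and finite mass drop}

Together with Theorem \ref{thm:exist}, the next result proves Theorem \ref{thm:main}.

\begin{theorem}\label{thm:decay}
For every $\eta\in(0,1)$ and $1\le k\le I$,
\begin{equation}\label{eq:layer}
|u_k-u_{k-1}|_{2,\alpha}\le C_\eta|a_k|\,e^{-\lambda_kt}\phi^{(1-\eta)\lambda_k/\lambda_1}.
\end{equation}
The flows $M_t^{\bfa}$ are properly embedded and pairwise distinct, and they satisfy \eqref{eq:decay} and \eqref{eq:finite}.
\end{theorem}

\begin{proof}
Since $u_k-u_{k-1}=a_kv_k+w_k$, the bound \eqref{eq:layer} follows from Lemma \ref{lem:eigen}(iii) and \eqref{eq:wk}. Taking $\eta=\frac12$, summing over $k$ and using Lemma \ref{lem:eigen}(i), we get \eqref{eq:decay}. In particular $|u|<c_0\rho^{-m}$ when $\e$ is small. By Lemma \ref{lem:tube}, the graph is then properly embedded and determines $u$. So different parameters give different flows.

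The metrics $\hat g$ and $g$ are uniformly equivalent. By \eqref{eq:hess}, the second fundamental form of the graph is bounded by $C(|A_\Si|+|u|_{2,\alpha})$. By \eqref{eq:H}, $|\vec H|\le|\partial_tu|$. Therefore \eqref{eq:decay} gives
\begin{gather*}
\int_{M_t^{\bfa}}|A|^n\le C\int_\Si\big(|A_\Si|^n+e^{-nc|x|}\big)\le C,\\
\int_{-\infty}^0\int_{M_t^{\bfa}}|\vec H|^2\,dt\le C|\bfa|^2\int_{-\infty}^0e^{2ct}\,dt\int_\Si e^{-2c|x|}\le C|\bfa|^2,
\end{gather*}
which is \eqref{eq:finite}.
\end{proof}

\begin{remark}
The functions $u^{(l)}$ of \cite[Theorems 4.4 and 5.1]{CHL} correspond to the sums of $u_k-u_{k-1}$ over those $k$ for which $\lambda_k$ equals the $l$-th distinct eigenvalue $\lambda_l'$. In the arXiv version, the statement of the second of these theorems displays the time factor $e^{-2\lambda_l't}$. Its proof gives $e^{-\lambda_l't}$, as in \eqref{eq:layer}, and \eqref{eq:wk} shows that this rate is exact.
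\end{remark}

\subsection{Mean convexity}

\begin{theorem}\label{thm:speed}
Let $\bfa=(a,0,\dots,0)$ with $0<|a|<\e$. Then \eqref{eq:sharp} holds, and both $u$ and $\partial_tu$ have the sign of $a$ everywhere on $\Si\times\R_-$.
\end{theorem}

\begin{proof}
By \eqref{eq:wk}, $w_k=0$ for $k\ge2$, so $u=av_1+w_1$. Since $\delta_1=-2\lambda_1$ and $\gamma_1=1$, the case $k=1$ of \eqref{eq:wk} is \eqref{eq:sharp}. In particular $|w_1|+|\partial_tw_1|\le Ca^2v_1$. Hence
\[
\frac{u}{av_1}\ge1-C|a|>0,\qquad\frac{\partial_tu}{av_1}\ge-\lambda_1-C|a|>0,
\]
provided that $\e$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The two halves
\[
T_\pm=\{x+s\nu(x):x\in\Si,\ 0<\pm s<c_0\rho(x)^{-m}\}
\]
of the neighborhood in Lemma \ref{lem:tube} are connected and do not meet $\partial U=\Si$. So each of them is contained in $U$ or disjoint from it. Since $U$ meets every neighborhood of $\Si$ but not $\Si$ itself, at least one of them is contained in $U$. Give $a$ the corresponding sign. By Theorem \ref{thm:speed}, $M_t^{\bfa}$ lies in that half and satisfies \eqref{eq:sharp}. By \eqref{eq:H}, its mean curvature vector vanishes nowhere and points away from $\Si$.
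\end{proof}

\begin{remark}
Exponential convergence as $|x|^2-t\to\infty$ has the same meaning here as in \cite[Theorem 5.1]{CHL}. One cannot replace $|x|$ by $|x|^2$ in the exponent of \eqref{eq:decay}. Indeed, for the mean convex flows $|u|$ is comparable to $|a|e^{-\lambda_1t}\phi$, and iterating \eqref{eq:harnack} gives $\phi\ge ce^{-C|x|}$.
\end{remark}

\end{document}
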